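\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\def\I{\mathrm{i}}
\def\vol{\mathrm{vol}}
\def\vv{\mathbf{v}}
\def\rmet{r_{\rm metric}}
\def\rrob{r_{\rm robin}}

\begin{document}

\title{Point vortices on closed surfaces:\\ the dynamics from Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Gustafsson on point vortices on a closed surface of
arbitrary genus. The first expresses the velocity of a vortex as a difference of two affine
connections. The second says that the motion is Hamiltonian, the Hamiltonian being the
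renormalized kinetic energy with the circulating flows included.

Both are derived from one formula, for the rate of change of the integral of the flow against
a closed $1$-form. The proof needs no basis of harmonic differentials, no period matrix and no
bilinear relations.
\end{abstract}


\section{Introduction}

The motion of point vortices on a curved surface is described by Green and Robin functions,
see \cite{Hally, BK}. In positive genus these are not enough. The flow also has a harmonic
part, which must change as the vortices move if the circulations are to be conserved.
Gustafsson \cite{G19} took this into account for vortices of total strength zero. His two main
results are a formula for the velocity of a vortex in terms of affine connections
\cite[Theorem~7.1]{G19}, and the agreement of that formula with Hamilton's equations for the
renormalized energy \cite[Theorem~9.1]{G19}. They are Theorems~\ref{thm:velocity} and
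\ref{thm:hamilton} below, and our purpose is to prove them more simply.

In \cite{G19} the first theorem rests on a weak form of Euler's equation which is obtained by
expanding the metric at a vortex and arguing that a remainder does not contribute. For the
second, a basis of harmonic differentials is built from the conjugate periods of the Green
function. The energy of the harmonic part is then written with a period matrix and
differentiated, and the result is recombined by means of period relations. The later papers
\cite{G22, GGK}, which also allow nonzero total strength, likewise work with such a basis and
its period relations. The coupling to the harmonic part is also studied in \cite{Bog}.

We use instead the following identity (Lemma~\ref{lem:momentum}). If $\nu$ is the flow
$1$-form of vortices $z_k(t)$ of strengths $\Gamma_k$, and $\sigma$ is any closed $1$-form, then
\[
\frac{d}{dt}\int_M\nu\wedge\sigma=\sum_k\Gamma_k\,\sigma(\dot z_k).
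\]
When $\sigma$ is the flux form of a divergence free vector field, this is the left member of
the usual weak form of Euler's equation. The right member of that equation is a sum of
residues, and Theorem~\ref{thm:velocity} follows. The Levi-Civita connection enters just
because the test field has no divergence. When $\sigma$ is the conjugate of the harmonic part
of $\nu$, the same identity gives the derivative of the energy of that part, and
Theorem~\ref{thm:hamilton} follows. No result from \cite{G19} is used. We also show that the
weak formulation in \cite{G19} selects the same motions as ours, and that the conservation of
circulations need not be assumed. As in \cite{G19}, point vortex flows are treated as weak
solutions in their own right, and convergence of smooth flows to them is not discussed.

The ingredients have their predecessors. Pairing the flow with divergence free fields is basic
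in Marsden and Weinstein \cite{MW}, and the identity above is a point vortex counterpart of
the evolution law for the harmonic part in \cite[Theorem~1]{GGK} and \cite{Yin}. That only the
trace free part of the momentum flux matters is familiar from Delort \cite{Delort}. Point
vortices appear as weak solutions in Schochet \cite{Schochet} and, on surfaces and by means of
principal values, in Shimizu \cite{Shimizu}. Finding the velocity from the momentum flux
through a small circle is an old idea, reviewed in \cite{LS} and used in \cite{G19}. Residues
like those in Lemma~\ref{lem:flux} give the gradient of the renormalized energy in
Ginzburg--Landau theory, see \cite{BBH} and, for surfaces, \cite{CS}. Our contribution is the
way these ideas are combined, which removes the period calculus from the proof.

Section~\ref{sec:flows} describes the flows and the two connections. In
Section~\ref{sec:weak} we state the weak equation and compute its two members. The theorems
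are proved in Sections~\ref{sec:velocity} and \ref{sec:hamilton}.


\section{Point vortex flows and affine connections}\label{sec:flows}

\subsection{Notations and assumptions}

The data are the same as in \cite{G19}.
\begin{itemize}
\item $M$ is a closed Riemann surface of genus $\mathtt g\geq0$ with a smooth metric
$ds^2=\lambda^2|dz|^2$, where $z=x+\I y$ is a local coordinate. The area form is
$\vol=\lambda^2dx\wedge dy$, and $*dx=dy$, $*dy=-dx$.
\item The vortices are at distinct points $z_1,\dots,z_n$. They have fixed real strengths
$\Gamma_k\neq0$ with $\sum\Gamma_k=0$.
\item The circulations $a_j,b_j$ are prescribed along fixed simple closed curves
$\alpha_j,\beta_j$ ($1\leq j\leq\mathtt g$) which avoid the vortices and form a homology basis.
\end{itemize}
The \emph{flow} is the real $1$-form $\nu$ which has the periods $a_j,b_j$ and for which
\[
\nu+\I*\nu=w\,dz
\]
is meromorphic on $M$, its only poles being simple ones at the $z_k$ with residues
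$\Gamma_k/2\pi\I$. Thus $\nu$ is closed away from the vortices and has circulation $\Gamma_k$
around $z_k$. The velocity field $\vv$, dual to $\nu$, satisfies $dz(\vv)=\bar w/\lambda^2$.

The theorems are local in time. We therefore fix closed coordinate discs $D_k$, disjoint from
each other and from the curves $\alpha_j,\beta_j$, and let $z_k$ vary in the interior of $D_k$.
A \emph{motion} is any $C^1$ curve $(z_1(t),\dots,z_n(t))$ of such configurations, together
with the corresponding flows. By $M_\varepsilon$ we mean $M$ with the discs
$|z-z_k|<\varepsilon$ removed.

\subsection{The Green function and the harmonic part}

We need two classical facts. First, there is exactly one harmonic $1$-form on $M$ with given
periods along $\alpha_j,\beta_j$, see \cite[Chapter~III]{FK}. Second, there is a symmetric
Green function $G$, smooth off the diagonal, with
\[
-d*dG(\cdot,a)=\delta_a-\frac{\vol}{\vol(M)},\qquad \int_MG(\cdot,a)\,\vol=0,
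\]
see \cite[Chapter~4]{Aubin}. In a chart we write
\[
G(z,a)=\frac1{2\pi}\big(-\log|z-a|+h(z,a)\big).
\]
Then $h$ is symmetric. It is smooth by elliptic regularity, since
$(\Delta_z+\Delta_a)h=2\pi(\lambda(z)^2+\lambda(a)^2)/\vol(M)$.

As $\sum\Gamma_k=0$, the function $G^\omega=\sum\Gamma_kG(\cdot,z_k)$ is harmonic away from
the vortices, and $-*dG^\omega$ has the singularities required of $\nu$. Hence the flow
exists and is unique, being given by
\begin{equation}\label{hodge}
\nu=-*dG^\omega+\eta,
\end{equation}
where $\eta$ is the harmonic form which corrects the periods. The periods of $\eta$, and so
$\eta$ itself, depend smoothly on $z_1,\dots,z_n$.

\subsection{The two connections}

Near $z_k$ we expand
\begin{equation}\label{w}
w=\frac{\Gamma_k}{2\pi\I}\Big(\frac1{z-z_k}-c_1(z_k)+\mathcal O(z-z_k)\Big),
\end{equation}
and following \cite{G19} we set
\[
\rrob=-2c_1,\qquad \rmet=2\frac{\partial}{\partial z}\log\lambda .
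\]
Under a change of coordinate $\tilde z=\varphi(z)$ we have $\tilde\lambda|\varphi'|=\lambda$ and
\[
\frac{\varphi'(z)}{\varphi(z)-\varphi(a)}=\frac1{z-a}+\frac{\varphi''(a)}{2\varphi'(a)}
+\mathcal O(z-a).
\]
So both quantities obey the law $\tilde r\varphi'=r-\varphi''/\varphi'$ which defines an
\emph{affine connection}, and $(\rmet-\rrob)\,dz$ is a well defined covector at $z_k$.

Let $u_k$ be the regular part of $G^\omega$ at $z_k$, that is,
\[
u_k(z)=\frac{\Gamma_k}{2\pi}h(z,z_k)+\sum_{j\neq k}\Gamma_jG(z,z_j).
\]
By (\ref{hodge}), $\im(w\,dz)=*\nu=dG^\omega+*\eta$. Subtracting
$-\frac{\Gamma_k}{2\pi}d\log|z-z_k|$ from both sides and using (\ref{w}) we get
\begin{equation}\label{regular}
du_k+*\eta=-\frac{\Gamma_k}{4\pi}\re(\rrob\,dz)\quad\text{at }z_k .
\end{equation}
With $*\eta=dU^*$ locally, this says that
$c_1=\frac{4\pi}{\Gamma_k}\frac{\partial}{\partial z}(u_k+U^*)$ at $z_k$, which is the
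expression for $c_1$ in \cite[Section~7]{G19}.


\section{Euler's equation in weak form}\label{sec:weak}

A smooth incompressible flow satisfies Euler's equation
$\partial_t\vv+\nabla_\vv\vv=-\operatorname{grad}p$ for some $p$ if and only if the left
member is orthogonal to all divergence free fields. After a partial integration this means that
\begin{equation}\label{euler}
\frac d{dt}\int_M\nu(X)\,\vol
=\lim_{\varepsilon\to0}\int_{M_\varepsilon}\langle\vv,\nabla_\vv X\rangle\,\vol
\end{equation}
for every smooth time independent vector field $X$ on $M$ with $\dv X=0$. For smooth flows the
limit is simply the integral over $M$. For point vortices the integral on the left converges
absolutely, the one on the right is a principal value, and we take (\ref{euler}) as the meaning
of Euler's equation. The next two lemmas evaluate its two members.

\begin{lemma}\label{lem:momentum}
For every motion and every smooth, closed, time independent $1$-form $\sigma$ on $M$,
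\[
\frac d{dt}\int_M\nu\wedge\sigma=\sum_{k=1}^n\Gamma_k\,\sigma(\dot z_k).
\]
\end{lemma}

\begin{proof}
Choose a smooth function $S$ on $M$ such that $\sigma_0=\sigma-dS$ vanishes near the discs
$D_k$. Since $\nu\wedge dS=-d(S\nu)$ on $M_\varepsilon$, Stokes' theorem gives
\begin{equation}\label{exact}
\int_M\nu\wedge dS=\lim_{\varepsilon\to0}\sum_k\oint_{|z-z_k|=\varepsilon}S\nu
=\sum_k\Gamma_kS(z_k).
\end{equation}
The derivative of this is $\sum\Gamma_k\sigma(\dot z_k)$, so it remains to see that
$\int_M\nu\wedge\sigma_0$ is constant. The curves $\alpha_j,\beta_j,\partial D_k$ generate the
homology of the complement of the discs, and $\nu(t)-\nu(t_0)$ has no periods along them. It
is therefore of the form $d\phi$ there, and $\int d\phi\wedge\sigma_0=\int d(\phi\sigma_0)=0$.
\end{proof}

\begin{lemma}\label{lem:flux}
If $\dv X=0$ and $\xi=dz(X)$, then
\[
\lim_{\varepsilon\to0}\int_{M_\varepsilon}\langle\vv,\nabla_\vv X\rangle\,\vol
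=\sum_{k=1}^n\frac{\Gamma_k^2}{4\pi}\re\big((\rrob-\rmet)\,\xi\big)(z_k).
\]
\end{lemma}

\begin{proof}
With subscripts denoting derivatives, the Lie derivative of $ds^2=\lambda^2dz\,d\bar z$ is
\[
\mathcal L_X(ds^2)=(\dv X)\,ds^2+2\lambda^2\re(\xi_{\bar z}\,d\bar z^2),\qquad
\dv X=2\re(\xi_z+\rmet\,\xi).
\]
Its value on $(\vv,\vv)$ is $2\langle\vv,\nabla_\vv X\rangle$. Since $\dv X=0$,
$d\bar z(\vv)=w/\lambda^2$ and $w$ is holomorphic, we obtain on $M_\varepsilon$
\[
\langle\vv,\nabla_\vv X\rangle\,\vol=\re(w^2\xi_{\bar z})\,dx\wedge dy
=\tfrac12\im d(w^2\xi\,dz).
\]
Here $w^2\xi\,dz$ is globally defined, being the product of the function $(w\,dz)(X)$ and the
form $w\,dz$. Near $z_k$, with $\zeta=z-z_k$ and coefficients taken at $z_k$,
\[
w^2\xi=\Big(\frac{\Gamma_k}{2\pi\I}\Big)^2
\Big(\frac{\xi}{\zeta^2}+\frac{\xi_z+\rrob\,\xi}{\zeta}
+\frac{\xi_{\bar z}\,\bar\zeta}{\zeta^2}+\mathcal O(1)\Big).
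\]
The first and third terms integrate to zero over $|\zeta|=\varepsilon$. So, for any smooth
function $\xi$,
\begin{equation}\label{residue}
\lim_{\varepsilon\to0}\oint_{|z-z_k|=\varepsilon}w^2\xi\,dz
=\frac{\Gamma_k^2}{2\pi\I}\,(\xi_z+\rrob\,\xi)(z_k).
\end{equation}
The circles are negatively oriented in $\partial M_\varepsilon$. By Stokes' theorem the limit
in the lemma is thus $\sum\frac{\Gamma_k^2}{4\pi}\re(\xi_z+\rrob\,\xi)(z_k)$. Finally
$\re\xi_z=-\re(\rmet\,\xi)$, since $\dv X=0$.
\end{proof}

In particular the principal value exists and does not depend on the coordinates used.

The weak formulation in \cite[Lemma~6.2]{G19} is an identity between contour integrals. Write
$w\,dz=d\Phi$ and $\psi=\im\Phi$ locally. For a point vortex flow, at an instant when $z_k=a$,
it is the condition
\begin{equation}\label{contour}
-\oint_{\partial D}\dot\Phi\,dz+\frac2{\lambda(a)^2}\,
\overline{\oint_{\partial D}\big(1-\rmet(a)(z-a)\big)\,\psi_z^2\,dz}=0,
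\end{equation}
where $D$ is a small neighbourhood of $a$ containing no other vortex. We do not need this
condition, but we include it in the next theorem so that the result of \cite{G19} is covered
under its own notion of solution as well.


\section{The velocity as a difference of connections}\label{sec:velocity}

\begin{theorem}\label{thm:velocity}
A motion satisfies Euler's equation (\ref{euler}) if and only if, for all $k$,
\begin{equation}\label{velocity}
\begin{split}
\lambda(z_k)^2\frac{dz_k}{dt}
&=\frac{\Gamma_k}{4\pi\I}\Big(\overline{\rmet(z_k)}-\overline{\rrob(z_k)}\Big)\\
&=\frac{\Gamma_k}{2\pi\I}\Big(\overline{c_1(z_k)}
+\frac{\partial}{\partial\bar z_k}\log\lambda(z_k)\Big).
\end{split}
\end{equation}
The condition (\ref{contour}) is also equivalent to (\ref{velocity}).
\end{theorem}

\begin{proof}
The form $\sigma=\vol(X,\cdot)$ is closed precisely when $\dv X=0$, and
$\nu(X)\,\vol=\nu\wedge\sigma$. By the two lemmas, (\ref{euler}) reads
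\[
\sum_k\Gamma_k\vol(X,\dot z_k)
=\sum_k\frac{\Gamma_k^2}{4\pi}\re\big((\rrob-\rmet)\,\xi\big)(z_k).
\]
The vectors $X(z_k)$ can be chosen freely, as one sees by taking $\sigma$ exact. Hence
(\ref{euler}) is equivalent to
\begin{equation}\label{covector}
\Gamma_k\vol(\dot z_k,\cdot)=\frac{\Gamma_k^2}{4\pi}\re\big((\rmet-\rrob)\,dz\big)
\quad\text{at }z_k,\text{ for all }k.
\end{equation}
Since $\vol(\dot z_k,\cdot)=\re(-\I\lambda^2\,\overline{\dot z_k}\,dz)$, this is
(\ref{velocity}).

As for (\ref{contour}), $\Phi-\frac{\Gamma_k}{2\pi\I}\log(z-z_k)$ is holomorphic in $D$, so
the first term equals $\Gamma_k\dot z_k$. In the second we have $\psi_z^2=-w^2/4$, and
(\ref{residue}) with $\xi=1-\rmet(a)(z-a)$ gives it the value
$-\Gamma_k^2(\overline{\rmet}-\overline{\rrob})/(4\pi\I\lambda^2)$ at $a$. So (\ref{contour})
is (\ref{velocity}) too.
\end{proof}

\begin{remark}\label{rem:kelvin}
Kelvin's law, that $a_j$ and $b_j$ are constant, is itself a consequence of (\ref{euler}). Let
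$\gamma$ be one of the curves $\alpha_j,\beta_j$. Take a closed form $\sigma_0$, supported in a
thin strip around $\gamma$, such that $\int_M\theta\wedge\sigma_0=\oint_\gamma\theta$ for all
$\theta$ which are closed in the strip. The field $X$ with $\vol(X,\cdot)=\sigma_0$ vanishes
near the vortices, and Lemma~\ref{lem:flux} makes no use of the periods. So (\ref{euler})
gives $\frac d{dt}\oint_\gamma\nu=0$.
\end{remark}


\section{Renormalized energy and Hamilton's equations}\label{sec:hamilton}

Let $R(z)=\frac1{2\pi}(h(z,z)+\log\lambda(z))$ be the Robin function. The Hamiltonian of
\cite[Section~8]{G19} is the renormalized kinetic energy $H=H(z_1,\dots,z_n)$ given by
\begin{equation}\label{H}
2H=\sum_k\Gamma_k^2R(z_k)+\sum_{j\neq k}\Gamma_j\Gamma_kG(z_j,z_k)+\int_M\eta\wedge*\eta,
\end{equation}
where the second sum is over ordered pairs and $\eta$ depends on the $z_k$ through
(\ref{hodge}). In \cite{G19} the last integral is further expanded as a quadratic form in the
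periods of $\eta$. We leave it as it stands. The symplectic form is
$\Omega=\sum\Gamma_k\vol(z_k)$, and Hamilton's equations
$\Omega((\dot z_1,\dots,\dot z_n),\cdot)=dH$ are, in coordinates,
\begin{equation}\label{hamilton}
\Gamma_k\lambda(z_k)^2\frac{dz_k}{dt}=-2\I\frac{\partial H}{\partial\bar z_k}.
\end{equation}

\begin{theorem}\label{thm:hamilton}
Hamilton's equations (\ref{hamilton}) are the same as the equations of motion
(\ref{velocity}).
\end{theorem}

\begin{proof}
Let $d_k$ denote the differential with respect to $z_k$. We have to show that $d_kH$ is the
right member of (\ref{covector}).

If $\sigma$ is harmonic then $*dG^\omega\wedge\sigma=-d(G^\omega*\sigma)$. This has integral
zero, the boundary terms on $M_\varepsilon$ being $\mathcal O(\varepsilon|\log\varepsilon|)$.
So $\int_M\eta\wedge\sigma=\int_M\nu\wedge\sigma$ by (\ref{hodge}). Now let $z_k$ move in any
direction, the other vortices being at rest, and apply Lemma~\ref{lem:momentum} with the fixed
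form $\sigma=*\eta(t_0)$. At $t=t_0$ we get
\[
\frac d{dt}\,\frac12\int_M\eta\wedge*\eta=\int_M\dot\eta\wedge\sigma
=\Gamma_k\,(*\eta)(\dot z_k).
\]
Thus the last term of (\ref{H}) contributes $\Gamma_k*\eta$ to $d_kH$. By the symmetry of $h$
and $G$, the two sums contribute $\Gamma_k\,du_k+\frac{\Gamma_k^2}{4\pi}d\log\lambda$. Using
(\ref{regular}) and $d\log\lambda=\re(\rmet\,dz)$ we conclude that, at $z_k$,
\[
d_kH=\Gamma_k(du_k+*\eta)+\frac{\Gamma_k^2}{4\pi}\,d\log\lambda
=\frac{\Gamma_k^2}{4\pi}\re\big((\rmet-\rrob)\,dz\big).\qedhere
\]
\end{proof}

\begin{remark}
The explicit dependence of $\eta$ on the vortices was not needed, but it is easily recovered.
With $\gamma$ and $\sigma_0$ as in Remark~\ref{rem:kelvin}, let $\sigma=\sigma_0+dU_\gamma$ be
the harmonic form cohomologous to $\sigma_0$. Then, by (\ref{exact}),
\[
\oint_\gamma\eta=\int_M\eta\wedge\sigma=\int_M\nu\wedge\sigma
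=\oint_\gamma\nu+\sum_k\Gamma_kU_\gamma(z_k).
\]
For $\gamma=\alpha_j,\beta_j$ these are the formulas for the coefficients $A_j,B_j$ in
\cite[Section~8]{G19}.
\end{remark}


\end{document}
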